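\documentclass[11pt,reqno]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Mbar}{\overline{M}}
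\newcommand{\pt}{\mathrm{pt}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\RPic}{\mathbf{Pic}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Descendent quasimap wall-crossing on a $K3$ surface]{Descendent quasimap wall-crossing for moduli spaces of sheaves on a $K3$ surface}
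\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nesterov's reduced wall-crossing compares the Gromov--Witten theory of a moduli space of sheaves on a $K3$ surface $S$ with the Donaldson--Thomas theory of $S\times C$. We extend it to arbitrary descendent insertions and evaluate the wall-crossing term. This term is determined by the descendent Vertex function, for which we prove a closed formula in theta functions, valid in every positive rank and every curve class. We deduce higher-rank/rank-one and Donaldson--Thomas/Pandharipande--Thomas correspondences with descendents for moving curves of any genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $(S,H)$ be a polarised $K3$ surface with Mukai lattice $\Lambda=H^*(S,\BZ)$. Let $M=M(\bv)$ be the moduli space of stable sheaves with Mukai vector $\bv$, of dimension $2n=\bv^2+2$. As in \cite{N,NK3}, we assume that $\rk(\bv)>0$, that $\langle y,\bv\rangle=-1$ for some algebraic class $y$, and that semistable sheaves are stable. Let $\CF$ be a universal sheaf.

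The $\epsilon$-stable quasimaps to $M$ give the Gromov--Witten (GW) theory of $M$ for $\epsilon=\infty$, and the Donaldson--Thomas (DT) theory of $S\times C$ for $\epsilon=0^+$. The main theorem of Nesterov \cite[Theorem 3.7]{NK3}, summed over all walls, states that the reduced invariants satisfy
\begin{equation}\label{old}
\Big\langle \prod_i\gamma_i\psi_i^{a_i}\Big\rangle^{0^+}_{g,N,\beta}-\Big\langle \prod_i\gamma_i\psi_i^{a_i}\Big\rangle^{\infty}_{g,N,\beta}
=\mu^{\bv}_\beta\cdot\Big\langle \prod_i\gamma_i\psi_i^{a_i},1\Big\rangle^{\infty}_{g,N+1,0}
\end{equation}
for a number $\mu^\bv_\beta$, the leading coefficient of an $I$-function.

This leaves two problems. Firstly, (\ref{old}) only allows insertions at the markings, and not the DT descendents of \cite[Definition 3.4]{NK3}. Secondly, the wall-crossing term has to be computed. Oberdieck \cite{Ob} expressed $\mu^\bv_\beta$ through virtual Euler numbers of Quot schemes and evaluated it in rank one. His evaluation in higher rank, \cite[Theorem 1.6]{Ob}, is conditional on a work announced there.

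We solve both problems. With descendents, the wall-crossing term is no longer a number, but a linear map from the algebra of descendents to $H^*(M)[z^{\pm}]$. We determine this map completely.

\subsection{Results}\label{results}
For a perfect complex $\CE$ on $S\times B$, write
\[\ch(\CE)\sqrt{\td_S}=\sum_j\CE_j,\qquad \CE_j\in H^{2j}(B)\otimes\Lambda.\]
Twisting by a line bundle on $B$ with first Chern class $c$ replaces $\CE$ by $\CE\{c\}$, where $\CE\{c\}_j=\sum_i c^i\CE_{j-i}/i!$. We use this formula also when $c$ is a number or a variable. Fix $\CE_0$. A \textit{descendent} is a polynomial $\alpha(\CE)$ in the symbols $\langle x,\CE_j\rangle$, $x\in\Lambda_\BC$, where such a symbol has degree $j$. It has \textit{weight zero} if $\alpha(\CE\{c\})=\alpha(\CE)$. If $\langle y,\CE_0\rangle=-1$, then
\begin{equation}\label{normalise}
\alpha^y(\CE):=\alpha\big(\CE\{\langle y,\CE_1\rangle\}\big)
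\end{equation}
has weight zero for every $\alpha$.

For $X\in\Lambda_\BC[t]$ and functions $f$ of one or two variables, we set
\begin{gather*}
X[\CE]=\sum_j\langle X^{(j)}(0),\CE_j\rangle,\qquad f(\eta)[\CE]=\sum_jf^{(j)}(0)\,\CE_j,\\
f(\eta,\eta')[\CE,\CE']=\sum_{i,j}\partial_\eta^i\partial_{\eta'}^jf(0,0)\,\langle\CE_i,\CE'_j\rangle.
\end{gather*}
A linear map on descendents is determined by its value on $e^X:=\exp X[\CE]$, viewed as a power series in the coefficients of $X$.

Let $p=e^s$, and consider the functions
\begin{gather*}
\Theta(s)=(p^{1/2}-p^{-1/2})\prod_{m\geq1}\frac{(1-pq^m)(1-p^{-1}q^m)}{(1-q^m)^2},\qquad \Delta=q\prod_{m\geq1}(1-q^m)^{24},\\
\sA(s)=\frac{\Theta'(s)}{\Theta(s)},\qquad G(s,s')=-\Theta(s)\Theta(s')\frac{\sA(s)-\sA(s')}{\Theta(s-s')}.
\end{gather*}
The restriction $G:=G(s,s)=-\Theta^2\sA'$ is the series which appears in \cite{Ob,NK3}. Define a power series $s_\eta=s+O(\eta)$ by $\sA(s_\eta)=\sA(s)-\eta$, and put
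\[\xi(w)=\sA(s)-\sA(w),\qquad \omega_\eta(w)=\sA(w-s_\eta)-\sA(w).\]
For $\bk\in\Lambda$, we define a linear map $\sZ_\bk$ from descendents to $H^*(M)$ by
\begin{equation}\label{Z}
\sZ_\bk(e^X)=\left[\frac{-\sA'(s)}{\Delta}\exp\Phi\right]_{q^{\bk^2/2}p^0},
\end{equation}
where
\begin{align*}
\Phi={}&\big\langle\bk,s_\eta[\CF]\big\rangle+\frac12\log G(s_\eta,s_{\eta'})[\CF,\CF]+\Res_{w=0}\big\langle X(\xi(w)),\,\bk-\omega_\eta(w)[\CF]\big\rangle\\
&+\frac12\Res_{w'=0}\Res_{w=0}\big\langle X(\xi(w)),X(\xi(w'))\big\rangle\,\sA'(w'-w).
\end{align*}
The parts of the first two terms which lie in $H^0(M)$ exponentiate to $p^{\langle\bk,\bv\rangle}G^{n-1}$. To take the coefficient, we expand first at $q=0$ and then at $p=0$.

A quasimap is given by a sheaf $F$ on $S\times C$ with $\ch(F)\sqrt{\td_S}=\bv+\mathbf{w}\cdot[\pt_C]$. We identify its degree $\beta$ with the class of $\mathbf{w}$ in $\Lambda/\BZ\bv$. Let $\theta(\cdot)$ denote the reduced Hilbert polynomial. We call an algebraic class $\beta$ \textit{positive} if its lifts $\bk$ of positive rank satisfy $\theta(\bk)<\theta(\bv)$. Equivalently, $\beta$ is positive on the ample bundles $\mathcal{L}_0\otimes\mathcal{L}_1^m$, $m\gg0$, of \cite[Chapter 8]{HL}. All non-zero effective classes are positive \cite[Section 3]{N}. For $r\geq1$ dividing $\beta$, let
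\[\bk_r\in\Lambda\ \text{ be the lift of }\beta/r\text{ with }0<\rk(\bk_r)\leq\rk(\bv).\]

Let $V_\beta$ be the Vertex space of quasimaps from $\p^1$ of degree $\beta$ which send $\infty$ to $M$, and let $\BF$ be its universal sheaf. The torus $\BC^*$ acts on $T_0\p^1$ with weight $z$. For $\alpha$ of weight zero, the \textit{descendent Vertex function} is defined by localisation,
\[\sV_\beta(\alpha)=\ev_{\infty*}\big(\alpha(\BF|_0)\cap[V_\beta]^{\red}\big)\in H^*(M)[z^\pm].\]
Thus $\sV_\beta(1)$ is the $I$-function, and $\mu^\bv_\beta$ is its coefficient of $z^{-1}$.

\begin{theorem}\label{vertex}
Let $\beta$ be positive, and let $\alpha$ be homogeneous of weight zero. Then
\[\sV_\beta(\alpha)=(-1)^{\langle\beta,\bv\rangle}\sum_{r\mid\beta}\ \sum_{j=0}^{2n}(-rz)^{\deg\alpha-j-1}\,\sZ_{\bk_r}(\alpha)_j,\]
where the subscript $j$ denotes the component in $H^{2j}(M)$.

The same formula holds for the perverse quasimaps to $S^{[n]}$ of \cite[Section 6.3]{N}, with one change: if $\beta=-m\cdot\pt$, then $\bk_r=-(m/r)\pt$.
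\end{theorem}

Let $\pi\colon\mathcal{C}\to Q^\epsilon_{g,N}(M,\beta)$ be the universal curve, and let $\mathrm{st}\colon\mathcal{C}\to C_{g,N}=\Mbar_{g,N+1}$ be the stabilisation map. For $\alpha$ of weight zero and $\delta\in H^*(\Mbar_{g,N+1})$, define
\[\tau(\alpha,\delta)=\pi_*\big(\alpha(\BF)\cdot\mathrm{st}^*\delta\big).\]
If $(g,N)$ is unstable, we only allow $\delta=1$. By (\ref{normalise}), linear combinations of these classes include all DT descendents of \cite{NK3}. Let $\bar\delta$ be the pullback to $\Mbar_{g,N+1}$ of the pushforward of $\delta$ to $\Mbar_{g,N}$, so $\bar1=0$. We put
\[\widehat\tau(\alpha,\delta)=\bar\delta\cdot\alpha(\CF)+\delta\cdot\frac{\alpha-\alpha(\CF)}{z}.\]
This is a descendent with coefficients in $H^*(\Mbar_{g,N+1}\times M)[z^{\pm}]$, and we extend $\sV_\beta$ linearly over this ring.

\begin{theorem}\label{main}
Let $\beta$ be positive and $2g-2+N\geq0$. For $\Gamma=\prod_i\ev_i^*(\gamma_i)\psi_i^{a_i}\prod_j\tau(\alpha_j,\delta_j)$, we have
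\begin{multline*}
\langle\Gamma\rangle^{0^+}_{g,N,\beta}-\langle\Gamma\rangle^{\infty}_{g,N,\beta}\\
=\int_{\Mbar_{g,N+1}\times M}c_{2n}(M)^g\prod_i\gamma_i\psi_i^{a_i}\cdot
\Big[z\,\sV_\beta\Big(\prod_j\widehat\tau(\alpha_j,\delta_j)\Big)\Big]_{z^{\geq0}}\bigg|_{z=-\psi_{N+1}}.
\end{multline*}
This holds for both standard and perverse quasimaps.
\end{theorem}

In Section \ref{apps}, we draw the following consequences:
\begin{itemize}
\item an unconditional formula for $\mu^\bv_\beta$ in all positive ranks;
\item a higher-rank/rank-one DT correspondence with descendents for all $(g,N)$, which is an equality for primitive $\beta$, but not for all $\beta$;
\item a DT/Pandharipande--Thomas (PT) correspondence with descendents.
\end{itemize}
We do not remove the assumptions on $\bv$, under which the spaces of quasimaps are constructed in \cite{N}.

\subsection{Strategy}
Theorem \ref{main} is obtained by following descendents through Zhou's master space \cite{YZ}, as used in \cite{NK3}. Most of the work goes into Theorem \ref{vertex}. The second-cosection argument of Pandharipande--Thomas \cite{PTk} and Oberdieck \cite{Ob} reduces it to Quot schemes of $\CF$, taken in the family over $M$.

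In Section \ref{secquot}, we replace these Quot schemes by virtual projective bundles over Hilbert schemes of points. We vary the stability of pairs and induct on the rank, in the spirit of Mochizuki \cite{Mo} and Kawai--Yoshioka \cite{KY}. Strictly semistable sheaves are handled by the non-abelian localisation theorem from Halpern-Leistner's preprint \cite{HLe}. Its use for wall-crossing is due to him and to Karpov--Moreira \cite{KM}.

In Section \ref{sechilb}, we compute the resulting integrals. We use Markman's operators in the way introduced in \cite{ObU}, together with a Wick expansion. For other applications of such expansions, see \cite{ACCX,Moz}. Exponentials of quadratic expressions similar to (\ref{Z}) were conjectured for stationary invariants of $S$ and of $S\times\BC$ in \cite{ObD,OS}.

\subsection{Notation and conventions}
Cohomology has complex coefficients. The Mukai pairing is $\langle x,y\rangle=-\int_Sx^\vee y$, and $\pt=(0,0,1)$. In families, $\RHom$ is taken along $S$. The symbol $\oint$ includes the factor $1/2\pi i$.

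\section{Integrals over Hilbert schemes}\label{sechilb}

\subsection{Preliminaries}
A \textit{class} over $B$ is any sum $\CE=\sum\CE_j$ with $\CE_j\in H^{2j}(B)\otimes\Lambda$. For two classes, $\RHom(\CE,\CE')$ is the formal $K$-class with Chern character $-\sum(-1)^i\langle\CE_i,\CE_j'\rangle$. We write $\se_\zeta(A)=\sum_ic_i(A)\zeta^{\rk A-i}$, so that
\begin{equation}\label{euler}
\log\se_\zeta(\RHom(\CE,\CE'))=-\log(\zeta+\eta'-\eta)[\CE,\CE'].
\end{equation}
From now on, descendents may have coefficients in $H^*(B)$, and may be infinite sums of terms of increasing degree.

\begin{theorem}[{\cite{Ma}, \cite[Section 2]{ObU}}]\label{markman}
Let $M(\bv)$ and $M(\bv')$ be moduli spaces as above on $K3$ surfaces $S$ and $S'$. Let $\varphi\colon\Lambda_\BC\to\Lambda'_\BC$ be an isometry with $\varphi(\bv)=\bv'$. There is an isomorphism of graded rings $\varphi_M\colon H^*(M(\bv))\to H^*(M(\bv'))$ which preserves integrals, such that $(\varphi_M\otimes\varphi)\CF=\CF'\{c\}$ for some $c\in H^2(M(\bv'))$.
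\end{theorem}

The references treat $n\geq2$, and the case $n=0$ is trivial. If $n=1$, then $x\mapsto-\sqrt{\td_M}\langle x,\CF\rangle$ is an isometry of Mukai lattices which sends $\bv$ to $\pt$. An isometry fixing $\pt$ is a graded ring isomorphism followed by multiplication by some $e^c$, which gives the claim.

Let $\bk\in\Lambda$ be non-zero, with $\bk^2=2m-2$. Choose an isometry $\varphi$ of $\Lambda_\BC$ with $\varphi(1,0,1-m)=\bk$. Put $\sK=(1\otimes\varphi)\CI$, where $\CI$ is the universal ideal sheaf of $S^{[m]}$. For $\alpha$ of weight zero, define
\[\int_\bk\alpha:=\int_{S^{[m]}}\alpha(\sK),\]
which is zero if $m<0$. By Theorem \ref{markman}, it is independent of $\varphi$. The Chern classes of the tangent bundle $T=2\CO-\RHom(\sK,\sK)$ are descendents of weight zero.

\subsection{Wick formula}
In the region $|q|<|e^w|<1$, we have
\[\sa(w):=-\sA(w)-\frac12=\sum_{l\neq0}\frac{e^{lw}}{1-q^l}.\]
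This is a power series in $e^w$ and $qe^{-w}$ without constant term. For power series $f_1(t),f_2(t)$, define
\begin{equation}\label{LC}
\begin{split}
\sL(f_1)&=\oint f_1(\sa(w))\,dw,\\
\sC(f_1,f_2)&=\oint\!\!\oint f_1(\sa(w))f_2(\sa(w'))\sA'(w'-w)\,dw\,dw',
\end{split}
\end{equation}
where the integrals take constant Fourier coefficients for $|e^{w'}|<|e^w|$. If the $f_i$ converge and $q$ is small, we can integrate over two distinct circles close to $|e^w|=|q|^{1/2}$. Their order is irrelevant, because the residue along $w=w'$ is, up to sign, the integral of the exact form $f_1(\sa)\,df_2(\sa)$. In particular, $\sC$ is symmetric. We extend $\sC$ to $\Lambda_\BC$-valued series by the Mukai pairing, and put
\[\sW_\bk(e^X)=\Big[\frac1\Delta\exp\Big(\sL\langle X,\bk\rangle+\frac12\sC(X,X)\Big)\Big]_{q^{\bk^2/2}}.\]
Since $\sL(t^i)=O(q^{i/2})$ and $\sC(t^i,t^j)=O(q^{(i+j)/2})$, the map $\sW_\bk$ vanishes in degrees above $\bk^2+2$.

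\begin{proposition}\label{wick}
If $\alpha$ has weight zero, then $\int_\bk c(T)\alpha=\sW_\bk(\alpha)$.
\end{proposition}

\textit{Proof.} Both sides are invariant under isometries, so let $\bk=(1,0,1-m)$. Write $X=X_0\cdot1+X_2+X_4\cdot\pt$, where $X_2$ takes values in $H^2(S)$. We may assume $X(0)=0$.

\smallskip
\noindent\textit{Step 1.} Let $\Fa_l(\gamma)$ be the Nakajima operators, with $[\Fa_l(\gamma),\Fa_{-l}(\gamma')]=-l\int_S\gamma\gamma'$, and let $\Fa(w)=\sum_{l\neq0}\Fa_{-l}e^{lw}$. The theorem of Carlsson--Okounkov \cite{CO}, in the form of \cite[Section 3]{QY}, gives
\[\sum_mq^m\int_{S^{[m]}}c(T)\alpha(\CI)=\tr\big(q^{\mathfrak n}\,W\,\alpha(\CI)\big),\qquad W=\exp\Big(-\sum_{l\neq0}\frac{\Fa_l(1)}{l}\Big),\]
where $\mathfrak{n}$ counts points. Let $\gamma\in H^2(S)\oplus H^4(S)$. By \cite[Theorem 4.6]{LQW}, multiplication by $\int_S\ch_j(\CI)\gamma$ is the constant Fourier coefficient of ${:}\Fa(w)^j{:}/j!$, evaluated on the pushforward of $\gamma$ along the small diagonal. For $\gamma=1$, the same holds up to normally ordered terms evaluated on $\pt$.

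By Wick's theorem, the trace is $q/\Delta$ times a sum over pairings. Pairing $\Fa_l(\gamma)$ with a later $\Fa_{-l}(\gamma')$ gives $-\frac{l}{1-q^l}\int_S\gamma\gamma'$. Hence a pairing with $W$ replaces $\Fa(w)$ by $\sa(w)$, and a pairing of $\Fa(w)$ with $\Fa(w')$ from a later insertion gives $\sA'(w'-w)$. The pairings which do not involve $W$ form a graph on the insertions. A connected component with $b$ loops and classes $\gamma_i$ carries the factor $\int_Sc_2(S)^b\prod\gamma_i$. The sum over all graphs is the exponential of the sum over connected ones, so
\begin{equation}\label{shape}
\sum_mq^m\int_{S^{[m]}}c(T)e^{X[\CI]}=\exp(f_0+f_2+f_4).
\end{equation}
Here $f_0$ is a series in $q$ and $X_0$. Over the ring of such series, $f_4$ is linear in $X_4$, and $f_2$ is linear in the intersection numbers of the coefficients of $X_2$.

If $X_0=0$, only two kinds of connected graphs survive: a vertex labelled by $\pt$, and an edge joining two vertices labelled by $H^2(S)$. They contribute $-\sL(X_4)$ and $\frac12\sC(X_2,X_2)$. Therefore $\int c(T)\alpha(\CI)=\sW_\bk(\alpha)$ whenever $\alpha$ only involves vectors $x\in\pt^\perp$.

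\smallskip
\noindent\textit{Step 2.} Let $\alpha$ be a fixed polynomial in the symbols attached to three vectors $y,x_1,x_2$, where $\langle y,\bk\rangle=-1$. We claim that the proposition holds for $\alpha^y$. Both sides are polynomial in $(y,x_1,x_2)$, so we may take the triple to be general. Its span is then non-degenerate and does not contain $\bk$. The orthogonal complement is spanned by isotropic vectors, so it contains an isotropic $x$ with $\langle x,\bk\rangle=-1$. By Witt's theorem, some isometry fixes $\bk$ and sends $x$ to $\pt$. It moves the triple into $\pt^\perp$, and Step 1 applies.

\smallskip
\noindent\textit{Step 3.} We have $\langle\pt,\CI_1\rangle=0$, and $\alpha^{\pt}=\alpha$ in weight zero. It therefore suffices to show that the series
\begin{equation}\label{gauss}
\sum_{m\geq0}Q^m\,\sW_{(1,0,1-m)}\big((e^X)^{\pt}\big)
\end{equation}
equals (\ref{shape}) at $q=Q$. By Step 2, this is true if $X_2$ takes values in a line $\BC\gamma$. Such $X$, with $\gamma^2\neq0$, determine $f_0,f_2,f_4$. So we only have to show that (\ref{gauss}) also has the shape (\ref{shape}).

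Write $X^c=X(t+c)$. Then $(e^X)^\pt=\sum_j\langle\pt,\CE_1\rangle^j\,[e^{X^c}]_{c^j}$. Since $\pt^2=0$ and $\sL(t)=0$, each factor $\langle\pt,\CE_1\rangle$ multiplies the exponential defining $\sW$ by $h_1:=-\sC(t,X_0^c)$. Put $h_0=\sL(X_0^c)$. As $\langle X,\bk\rangle=(m-1)X_0-X_4$, the series (\ref{gauss}) equals
\[\sum_{m,j\geq0}Q^m\big[e^{mh_0}h_1^j\,\Psi\big]_{q^mc^j},\qquad \Psi=\frac q\Delta\exp\Big(-h_0-\sL(X_4^c)+\frac12\sC(X^c,X^c)\Big).\]
By Lagrange--Good inversion \cite{Go}, this is $\Psi(q_*,c_*)/J$. Here $(q_*,c_*)$ is the formal solution of $q=Qe^{h_0}$, $c=h_1$, and $J$ is the Jacobian of $(q-Qe^{h_0},c-h_1)$ at this solution. The series $q_*$, $c_*$ and $J$ depend only on $Q$ and $X_0$. Since $\sC(X^c,X^c)=\sC(X_2^c,X_2^c)-2\sC(X_0^c,X_4^c)$, we obtain the required shape. \qed

\subsection{Virtual projective bundles}
In this subsection, $\CF$ is any class over a smooth projective $B$ with $\CF_0=\bv\in\Lambda$, and $\sZ_\bk$ is defined by (\ref{Z}). We consider descendents $\alpha(\CK)$ with $\CK_0=\bk\neq0$, and write
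\[\bu=\bv-\bk,\qquad\CQ=\CF-\CK,\qquad E=\RHom(\CK,\CQ).\]
Define classes in $H^*(B)$ by
\[
\sP_\bk(\alpha)=\int_\bk\Res_{\zeta=0}\frac{\alpha(\sK\{-\zeta\})}{\se_\zeta(\RHom(\sK,\CF))},\qquad
\sP^\bu(\alpha)=\int_\bu\Res_{\zeta=0}\frac{\alpha(\CF-\mathsf{Q}\{\zeta\})}{\se_\zeta(\RHom(\CF,\mathsf{Q}))}.
\]
In the second formula, $\bu\neq0$, and $\mathsf{Q}$ plays the role of $\sK$ for $\bu$. The residues have weight zero, because a twist only translates $\zeta$. They are the usual Segre-class formulas for the pushforward from the virtual projectivisation of a two-term complex.

\begin{proposition}\label{closed}
For every descendent $\alpha$, we have
\[\sP_\bk\big(c(E)\,\alpha(\CK\{-1\}+\CQ)\big)=\sZ_\bk(\alpha).\]
\end{proposition}

\textit{Proof.} Take $\alpha=e^X$. We have $c(E)=c(T)\,\se_1(\RHom(\CK,\CF))$. By (\ref{euler}), the expression under the residue is $c(T)\exp(X[\CF]+Y[\sK])$, where
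\[Y(t)=U(t-\zeta-1)-U(t-\zeta),\qquad U(t)=X(t)-\log(\eta-t)[\CF].\]
Branches of logarithms will not matter, since $\langle\bk,\bv\rangle$ and $\bv^2/2$ are integers. By Proposition \ref{wick}, we have to compute
\begin{equation}\label{toc}
\Res_{\zeta=0}\Big[\frac1\Delta\exp\Big(X[\CF]+\sL\langle Y,\bk\rangle+\frac12\sC(Y,Y)\Big)\Big]_{q^{\bk^2/2}}.
\end{equation}
The poles in $\zeta$ are at $0$ and $-1$. For small $q$, we may take the residue along the loop $\zeta=\sa(s)$, $|p|=1/10$. Then $d\zeta=-\sA'(s)ds$, and the residue becomes the coefficient of $p^0$. It remains to identify the exponent with $\Phi$.

We have $\sa(w)-\zeta=\xi(w)$ and $\xi(w-\log q)=\xi(w)-1$. In the annulus $|q|^{1/2}<|e^w|<|q|^{-1/2}$, the function $\xi$ has a single pole, at $w=0$. On the boundary circles it is close to $-\zeta$ and $-\zeta-1$, so $w=s$ is its only zero. Thus, for small $\eta$, the function $\ell_\eta(w)=\log(\eta-\xi(w))$ is single-valued away from a cut joining $0$ to $s_\eta$.

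In (\ref{LC}), the two terms of $Y$ combine to an integral of $U(\xi(w))$ over the boundary of this annulus. For $\sC$, we use here that $\sA'$ is elliptic. We also use the freedom to order the circles, to make the annulus of $w'$ slightly smaller, and that of $w$ smaller still. We can then shrink the boundaries to a loop $\Sigma$ around the cut and a loop $\Sigma'$ around $\Sigma$:
\[\sL(Y)=\oint_\Sigma U(\xi(w)),\qquad \sC(Y,Y)=\oint_{\Sigma'}\oint_\Sigma\big\langle U(\xi(w)),U(\xi(w'))\big\rangle\sA'(w'-w).\]

If $h$ is holomorphic inside $\Sigma$, integration by parts gives $\oint_\Sigma\ell_\eta h'=h(0)-h(s_\eta)$. Hence
\[\oint_\Sigma\ell_\eta(w)\,dw=-s_\eta,\qquad\oint_\Sigma\ell_\eta(w)\sA'(w'-w)\,dw=\omega_\eta(w').\]
The first identity gives $\sL\langle Y,\bk\rangle=\Res_{w=0}\langle X(\xi),\bk\rangle+\langle\bk,s_\eta[\CF]\rangle$.

We split $\frac12\sC(Y,Y)$ into three parts. The part quadratic in $X$ is the last term of $\Phi$. By the second identity and the symmetry of $\sC$, the mixed part is
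\[-\oint_{\Sigma'}\big\langle X(\xi),\omega_\eta[\CF]\big\rangle=-X[\CF]-\Res_{w=0}\big\langle X(\xi),\omega_\eta[\CF]\big\rangle,\]
where we used $\xi(s_\eta)=\eta$. Its first term cancels $X[\CF]$ in (\ref{toc}).

The last part is $\frac12\big(\oint_{\Sigma'}\ell_{\eta'}\omega_\eta\big)[\CF,\CF]$. Put $s'=s_{\eta'}$. Then
\[\ell_{\eta'}(w)=\log\big(\sA(w)-\sA(s')\big)=\log G(w,s')+\log\frac{\Theta(w-s')}{\Theta(w)}+\text{constant}.\]
The first summand is holomorphic inside $\Sigma'$, and $G(0,s')=1$. So it contributes $\log G(s_\eta,s')$. The constant contributes zero. The contribution of the middle summand vanishes at $s'=0$. Its derivative in $s'$ is
\[-\oint_{\Sigma'}\sA(w-s')\omega_\eta(w)=-\sA(s'-s_\eta)+\sA(s')-\sA(s_\eta-s')+\sA(-s')=0,\]
because $\sA$ is odd. Hence the exponent equals $\Phi$. \qed

\begin{lemma}\label{symmetry}
If $\CF=\bv$ is constant and $\bk,\bu\neq0$, then $\sP_\bk=\sP^\bu$.
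\end{lemma}

\textit{Proof.} The class $c(E)$ is invertible, and $X(t)\mapsto X(t-1)-X(t)$ is surjective on polynomials. So it suffices to compare both sides on $c(E)\exp X[\CK\{-1\}+\CQ]$. The involution $\CE^*=\sum(-1)^j\CE_j$ preserves $\int_\bu$, and $\RHom(\CE,\CE')=\RHom(\CE'^*,\CE^*)$. Proposition \ref{closed}, applied to $(\CQ^*,\CK^*)$, shows that the value of $\sP^\bu$ is $\sZ_\bu(e^{X(-1-t)})$.

Since $\CF$ is constant, the function in (\ref{Z}) is holomorphic for $|q|<|p|<1$. We may therefore substitute $s\mapsto\log q-s$ in $\sZ_\bk(e^X)$. We also substitute $w\mapsto-w$ and $w'\mapsto-w'$. This has the effect
\[\xi\mapsto-1-\xi,\qquad\omega_0\mapsto1-\omega_0,\qquad G\mapsto q^{-1}p^2G,\]
and each residue changes sign. Thus $\bk-\omega_0\bv$ becomes $-(\bu-\omega_0\bv)$, and $q^{-\bk^2/2}p^{\langle\bk,\bv\rangle}G^{\bv^2/2}$ becomes $q^{-\bu^2/2}p^{\langle\bu,\bv\rangle}G^{\bv^2/2}$. The result is $\sZ_\bu(e^{X(-1-t)})$. \qed

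\section{Quot schemes}\label{secquot}

\subsection{Preliminaries}
Let $\CF$ be a flat family of stable sheaves of positive rank and Mukai vector $\bv$ over a smooth projective $B$. Let $\bk$ be an algebraic class with
\begin{equation}\label{cond}
\rk(\bk)>0,\qquad\theta(\bk)<\theta(\bv).
\end{equation}
Let $\rho\colon\Quot_\bk\to B$ be the relative Quot scheme of sequences $0\to K\to\CF_b\to Q\to0$, where $K$ has Mukai vector $\bk$. It has a reduced obstruction theory, constructed below, with relative virtual tangent class $E+\CO$.

\begin{theorem}\label{quot}
Assume (\ref{cond}) and $\rk(\bk)\leq\rk(\bv)$. For every descendent $\alpha$,
\[\rho_*\big(\alpha(\CK)\cap[\Quot_\bk]^\red\big)=\sP_\bk(\alpha).\]
\end{theorem}

The proof uses derived stacks. Suppose that $\FX\to B$ is quasi-smooth of finite type, and that its truncation has a good moduli space proper over $B$. For a perfect complex $P$ on $\FX$, let $\chi(\FX,P)\in H^*(B)$ be the Chern character of its pushforward.

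Suppose also that $\FX$ has a $\Theta$-stratification, for example a Kempf--Hesselink stratification, with open stratum $\FX^\circ$ and further centres $\FZ_i$, all satisfying the same hypothesis. On $\FZ_i$, the moving part of the tangent complex splits by the sign of the weight into a part $D_i$ tangent to the stratum and a part $N_i$ normal to it. The quasi-smooth case of \cite[Theorem 1.9]{HLe} states that
\begin{equation}\label{nal}
\chi(\FX,P)=\chi(\FX^\circ,P)+\sum_i(-1)^{\rk N_i}\chi\big(\FZ_i,P\otimes\Sym(D_i^\vee\oplus N_i)\otimes\det N_i\big).
\end{equation}
Only the finitely many terms of weight zero contribute.

Let $\RPic$ be the derived Picard stack of $S$, and $\RPic^{\mathrm{cl}}$ its truncation. By \cite{STV}, the determinant maps derived stacks of sheaves to $\RPic$, and its differential is the trace. The \textit{reduced} version of such a stack is its base change to $\RPic^{\mathrm{cl}}$. Let $\FM(\bk)$ be the product of $B$ with the reduced stack of semistable sheaves in the class $\bk$. It is quasi-smooth, because the trace on $\Ext^2(K,K)$ is surjective.

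\begin{lemma}\label{vanish}
If a stack $\FZ$ as above admits a quasi-smooth map to $\RPic$, then $\chi(\FZ,P)=0$ for all $P$.
\end{lemma}

\textit{Proof.} Since $h^2(\CO_S)=1$, there is a triangle $\CO_{\RPic^{\mathrm{cl}}}[1]\to\CO_{\RPic}\to\CO_{\RPic^{\mathrm{cl}}}$. By quasi-smoothness, its pullback to $\FZ$ consists of bounded coherent complexes. The two outer terms cancel. \qed

\smallskip
A complex is \textit{tautological} if it is built from complexes on $B$ and from complexes $\RHom(\mathcal{W},\CK)$, $\mathcal{W}\in\mathrm{D^b}(S\times B)$, by sums, tensor products, duals, Schur functors and determinants. By Grothendieck--Riemann--Roch, its Chern character is a descendent.

For a complex $A$ on which scalars act with weight $\pm1$, put
\[\Pi(A)=\Sym(A^\vee)-(-1)^{\rk A}\det A\otimes\Sym(A).\]
If $P$ has the weight of $A^{\otimes d}$, then the weight-zero part of $P\otimes\Pi(A)$ has Chern character
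\begin{equation}\label{RR}
\Res_{\zeta=0}\frac{e^{d\zeta}\ch(P)\td(A\{\zeta\})}{\se_\zeta(A)}.
\end{equation}
By the splitting principle, this is the residue theorem for the form $x^{d-1}dx/\Lambda_{-1}(x^{-1}A^\vee)$, whose poles are at $0$, $\infty$ and $x=e^\zeta=1$.

\subsection{Pairs}

\begin{proposition}\label{pairs}
Assume (\ref{cond}), and let $P$ be tautological. Then $\chi\big(\FM(\bk),P\otimes\Pi(\RHom(\CK,\CF))\big)$ is equal to
\begin{enumerate}
\item $\chi(\Quot_\bk,P)$, if $\rk(\bk)\leq\rk(\bv)$;
\item $\chi\big(\FM(\bk-\bv),P(\CK\oplus\CF)\otimes\Pi(\RHom(\CF,\CK)[1])\big)$, if $\rk(\bk)>\rk(\bv)=1$.
\end{enumerate}
\end{proposition}

\textit{Proof.} Consider pairs $\phi\colon K\to F=\CF_b$, where $K$ is torsion-free in the class $\bk$. Their derived stack is the total space of $\RHom(\CK,\CF)$.

\smallskip
\noindent\textit{Step 1: quasi-smoothness.} We claim that its map to $B\times\RPic$ is quasi-smooth at every pair, in any class, such that
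\begin{equation}\label{qs}
K\neq0,\qquad\theta_{\max}(\ker\phi)<\theta(\bv),\qquad\phi\text{ is not an isomorphism}.
\end{equation}
Here $\theta_{\max}$ and $\theta_{\min}$ refer to the Harder--Narasimhan filtration, and $\theta_{\max}(0)=-\infty$. We need $\Ext^2(K,K)\to\Ext^2(K,F)\oplus H^2(\CO_S)$ to be surjective. Dually, let $\lambda\phi+c=0$ for $\lambda\in\Hom(F,K)$ and $c\in\BC$. If $c\neq0$, then $K$ is a direct summand of the simple sheaf $F$, which is excluded. So $c=0$. Then $\phi\lambda$ is nilpotent, hence zero. Thus $\lambda$ maps $F$ to $\ker\phi$, and $\lambda=0$ by stability.

\smallskip
\noindent\textit{Step 2: walls.} If $\theta_{\max}(\ker\phi)\leq\theta_{\min}(K)$, then all subsheaves of $K$ have slope at most that of $F$. Such pairs therefore form a bounded family \cite[Theorem 3.3.7]{HL}. Let $\theta(\bk)=\theta_0>\dots>\theta_m$ consist of $\theta(\bk)$ and all finite values of $\theta_{\max}(\ker\phi)$ and $\theta_{\min}(K)$ in this family. Define open substacks of the reduced stack of pairs,
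\begin{gather*}
\FX_i=\{\theta_{\max}(\ker\phi)\leq\theta_i\leq\theta_{\min}(K)\},\\
\FX_i^+=\FX_i\cap\{\theta_{\max}(\ker\phi)<\theta_i\},\qquad\FX_i^-=\FX_i\cap\{\theta_i<\theta_{\min}(K)\}.
\end{gather*}
They are quasi-smooth by Step 1, and
\begin{equation}\label{chain}
\FX_0^-=\emptyset,\qquad\FX_i^+=\FX_{i+1}^-,\qquad\FX_m^+=\Quot_\bk.
\end{equation}
This defines the reduced obstruction theory of $\Quot_\bk$.

Each $\FX_i$ has a good moduli space proper over $B$. Indeed, $\FX_0$ is a cone of non-zero weight over $\FM(\bk)$. For $i>0$, the condition defining $\FX_i$ is semistability of framed modules with parameter $\rk(\bk)(\theta(\bk)-\theta_i)$. For a fixed target, these have a projective GIT moduli space \cite{HLf}. Locally on $B$, there is a fibrewise injection of $\CF$ into a fixed sheaf $\CO_S(\nu)^{\oplus\rk\bv}$. It does not change $\ker\phi$, and factoring through $\CF$ is a closed condition. This gives the claim.

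\smallskip
\noindent\textit{Step 3: strata.} Write $\FX_i=[R/\mathrm{GL}]$, where $R$ is the frame bundle of $H^0(K(\nu))$, $\nu\gg0$. It is affine over the good moduli space. A graded point of $\FX_i$ is a sum $\bigoplus K_j$, where $\phi$ factors through $K_0$, and the other summands are semistable with polynomial $\theta_i$. The character $\det$ has weight $\sum j\,h^0(K_j(\nu))$ there.

Hence $\FX_i^\pm$ are the semistable loci for $\det$ and its inverse. By the Cauchy--Schwarz inequality, the optimal destabilising filtrations have one step. For $\FX_i^+$, the step is the maximal subsheaf of $\ker\phi$ with polynomial $\theta_i$. For $\FX_i^-$, it is the maximal torsion-free quotient of $K$ with polynomial $\theta_i$. In both cases, the centres parametrise sums
\[(K_0,\phi)\oplus(K_1,0),\qquad K_1\neq0\text{ semistable},\quad\theta(K_1)=\theta_i.\]
The centres and $\FX_i^\pm$ are GIT semistable loci, so they also have good moduli spaces proper over $B$.

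If $(K_0,\phi)$ satisfies (\ref{qs}), then $(\det K_0,\det K_1)$ is quasi-smooth on the unreduced centre. So $\det K_1$ is quasi-smooth on the reduced one, which contributes nothing to (\ref{nal}) by Lemma \ref{vanish}. Two centres remain.

The first has $K_0=0$ and $i=0$. It is $\FM(\bk)$, and its moving part is $A=\RHom(\CK,\CF)$. This is normal to the stratum for $\FX_0^+$, and tangent to it for $\FX_0^-$. Its contribution to $\chi(\FX_0^+,P)-\chi(\FX_0^-,P)$ is therefore $\chi(\FM(\bk),P\otimes\Pi(A))$.

The second has $\phi\colon K_0\cong F$, and occurs only in case (2). It is $\FM(\bk-\bv)$, and its moving part is $\RHom(F,K_1)[1]$. This is tangent to the stratum for $\FX_i^+$, and normal to it for $\FX_i^-$. Its contribution is minus the expression in (2).

We conclude by summing over the walls, using (\ref{chain}). In case (2), the Quot scheme is empty. \qed

\subsection{Induction on the rank}

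\begin{lemma}\label{semistable}
Let $\bk$ be algebraic of positive rank, and let $P$ be tautological of weight zero. Then $\chi(\FM(\bk),P)=\int_\bk\ch(P)\td(T)$.
\end{lemma}

\textit{Proof.} In rank one, $\FM(\bk)$ is a $\BC^*$-gerbe over $S^{[m]}\times B$, and the claim is Riemann--Roch. In higher rank, take the constant family $\CF=\CO_S(\nu)$, $\nu\gg0$. Then (\ref{cond}) holds, and $A=\RHom(\CK,\CF)$ has positive rank. So the weight-zero part of $P\otimes\Pi(A)$ is $P$.

Apply Proposition \ref{pairs}(2), the induction hypothesis for $\bk-\bv=-\bu$, and (\ref{RR}). Since $E=\RHom(\CF,\CQ)-\RHom(\CQ,\CQ)$, we obtain
\[\chi(\FM(\bk),P)=\sP^\bu\big(\ch(P)\td(E)\big).\]
By Lemma \ref{symmetry}, this is $\sP_\bk(\ch(P)\td(E))$. By (\ref{RR}) again, the latter equals $\int_\bk\ch(P)\td(T)$. \qed

\smallskip
\textit{Proof of Theorem \ref{quot}.} Combine Proposition \ref{pairs}(1), Lemma \ref{semistable}, (\ref{RR}) and virtual Riemann--Roch \cite{FG}. This proves the theorem for $\alpha=\ch(P)\td(E)$, where $P$ is tautological.

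Now replace $B$ by $B\times S^l$. Let $P$ be the product over $i$ of the $b_i$-th Adams operation of $\CK$, pulled back along the $i$-th copy of $S$. Both sides are polynomial in $b_1,\dots,b_l$. Taking coefficients and K\"unneth components, we get the theorem for $\alpha\td(E)$, where $\alpha$ is any polynomial descendent. This suffices, because $\td(E)$ is invertible and both sides vanish in large degree. \qed

\subsection{Perverse quotients}
Let $\CF=\CI$ over $B=S^{[n]}$. A quotient of an ideal sheaf $I$ in the perverse heart is a map $\phi\colon I\to Q$ with finite cokernel, where $Q$ is a sheaf without zero-dimensional subsheaves. For a proper non-zero quotient, $Q$ is either a larger ideal sheaf or pure of dimension one. Accordingly, assume that $\bu=\bv+m\cdot\pt$ with $m>0$, or that $\bu=(0,\gamma,m)$ with $\gamma\neq0$ effective. Let $\Quot^\sharp_\bk$ be the space of such quotients.

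\begin{proposition}\label{perverse}
The formula of Theorem \ref{quot} holds for $\Quot_\bk^\sharp$.
\end{proposition}

\textit{Proof.} We first prove it with $\sP^\bu$ in place of $\sP_\bk$. If $\rk(\bu)=1$, then $\Quot^\sharp_\bk$ is the virtual projectivisation of $\RHom(\CF,\CQ)$ over $S^{[n-m]}\times B$, and we are done.

Let $\rk(\bu)=0$. We repeat the proof of Proposition \ref{pairs} for pairs $\phi\colon F\to Q$ with $Q$ pure, using the conditions
\[\theta_{\max}(Q)\leq\theta_i\leq\theta_{\min}(\coker\phi),\qquad\theta(\bu)=\theta_0<\theta_1<\cdots.\]
Here $\theta_{\min}=+\infty$ for sheaves of finite length. These pairs are bounded. Indeed, the minimal destabilising quotient of $Q$ is either a quotient of $\coker\phi$, or receives a non-zero map from $F$. In the first case its polynomial is at least $\theta(\bu)$, and in the second it is bounded below by Grothendieck's lemma. Projective GIT moduli spaces are provided by \cite{Lin}, after writing $\CF$ locally on $B$ as a quotient of a fixed sheaf.

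Since $\Ext^2(F,Q)=0$, the determinant map is quasi-smooth whenever $Q\neq0$. So only the centre $\FM(\bu)$ contributes, and
\begin{equation}\label{mirror}
\chi(\Quot^\sharp_\bk,P)=\chi\big(\FM(\bu),P\otimes\Pi(\RHom(\CF,\CQ))\big).
\end{equation}

The same holds for $\CF=\CO_S(-\nu)$, $\nu\gg0$. In that case $\Quot^\sharp$ is a space of stable pairs on $S$. By \cite[Appendix B]{PTb}, it parametrises finite subschemes $Z$ of curves in $|\gamma|$, and $K=I_Z^\vee(-\gamma-\nu H)$. It is thus the virtual projectivisation of $\RHom(\CK,\CF)$ over a Hilbert scheme. The virtual classes agree by Lemma \ref{siebert} below. Dualising $\CI$ changes its class by an isometry and by the involution $*$, so integrals over this space are given by $\sP_\bk=\sP^\bu$, see Lemma \ref{symmetry}. By (\ref{mirror}) and (\ref{RR}), Lemma \ref{semistable} therefore holds for $\bu$. Returning to $\CF=\CI$ in (\ref{mirror}), we conclude as in the proof of Theorem \ref{quot}.

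It remains to show that $\sP^\bu=\sP_\bk$ for $\CF=\CI$. The vectors $\bk$ and $\bv$ are linearly independent. By Witt's theorem and Theorem \ref{markman}, the statement depends only on $n$, $\bk^2$ and $\langle\bk,\bv\rangle$. Take an elliptic $K3$ surface with irreducible fibres $f$ and a section $\sigma$. The vectors $\bk=(2,-\sigma-hf,b)$ realise all values of $\bk^2$ and $\langle\bk,\bv\rangle$, and satisfy (\ref{cond}) for $H=\sigma+\nu f$, $\nu\gg0$. For them, Proposition \ref{pairs}(2) and Lemma \ref{semistable} give $\sP_\bk=\sP^\bu$ on all classes $\ch(P)\td(E)$. As before, the equality extends to all descendents. \qed

\section{Descendent wall-crossing}

\subsection{Vertex function}
The reduced classes of \cite{NK3} are those of Kiem--Li \cite{KL}. The next lemma compares them with the classes of Section \ref{secquot}.

\begin{lemma}\label{siebert}
Let a projective scheme carry a perfect obstruction theory with virtual tangent class $T^{\mathrm{vir}}$ and a surjective cosection. Its reduced class equals the virtual class of any perfect obstruction theory with tangent class $T^{\mathrm{vir}}+\CO$. It vanishes if the obstruction sheaf surjects onto $\CO^2$.
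\end{lemma}

\textit{Proof.} Let $\mathfrak c\subset E_1$ be the obstruction cone for a resolution $E_0\to E_1$. By \cite{KL}, its cycle lies in the kernel of every surjective cosection. Hence the reduced class is the part of dimension $\rk T^{\mathrm{vir}}+1$ of $c(E_1)\cap s(\mathfrak c)=c(-T^{\mathrm{vir}})\cap c_F$, where $c_F$ is Fulton's class. The first claim follows from Siebert's formula \cite{Si}. In the second case, the cycle lies in a subbundle with quotient $\CO^2$, so this part vanishes. \qed

\smallskip
\textit{Proof of Theorem \ref{vertex}.} We follow \cite[Section 4]{Ob} for the analysis of the fixed locus. The argument is the same for both hearts. A fixed point of $V_\beta$ is a graded $\CO_S[x]$-module, that is, a flag
\[0\neq G_1\subsetneq\dots\subsetneq G_l=F,\qquad F\in M,\]
with weights attached to the steps. The fixed part of the virtual tangent complex is the cone of
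\[\bigoplus_{i\leq l}\RHom(G_i,G_i)\to\bigoplus_{i<l}\RHom(G_i,G_{i+1}),\]
with the trace of $F$ removed.

The traces on the spaces $\Ext^2(G_i,G_i)$ map $H^1$ of this cone onto $\BC^l$. Indeed, let $\iota_i$ be the inclusions. By Serre duality, a relation between the traces gives maps $\lambda_i\colon G_{i+1}\to G_i$ with $c_i\cdot\mathrm{id}=\lambda_i\iota_i-\iota_{i-1}\lambda_{i-1}$ and $\lambda_0=\lambda_l=0$. Since $\iota_{i-1}$ is not surjective, descending induction gives $c_i=0$ and $\lambda_{i-1}=0$. Thus the fixed obstruction sheaf surjects onto $\CO^{l-1}$. By Lemma \ref{siebert}, only $l=2$ contributes.

In that case the module is $K[x]+x^rF[x]$ for some $r\geq1$, and its degree is $r\bk$. So $\bk=\bk_r$, and the component is $\Quot_{\bk_r}$, or $\Quot^\sharp_{\bk_r}$, over $B=M$. Let $\mathfrak t$ be the character of $x$, so that $c_1(\mathfrak t)=-z$. Up to a twist, $\BF|_0=\CK+\mathfrak t^r\CQ$ in $K$-theory. The virtual tangent class of $V_\beta$ relative to $M$ is
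\[\frac{\RHom(\CF,\CF)-\RHom(\BF|_0,\BF|_0)}{1-\mathfrak t}=\sum_{i=0}^{r-1}\mathfrak t^iE-\sum_{i=1}^r\mathfrak t^{-i}E^\vee.\]
Its fixed part is $E$, so by Lemma \ref{siebert} the reduced class is the one of Section \ref{secquot}. The inverse Euler class of the moving part is $(-1)^{r\rk E}\se_{-rz}(E)$, and $r\rk E\equiv\langle\beta,\bv\rangle$ modulo $2$. The component therefore contributes
\[(-1)^{\langle\beta,\bv\rangle}\rho_*\Big(\se_{-rz}(E)\,\alpha(\CK\{rz\}+\CQ)\cap[\Quot_{\bk_r}]^\red\Big).\]
This is homogeneous of degree $\deg\alpha-1$. At $-rz=1$, the pushforward equals $\sZ_{\bk_r}(\alpha)$ by Theorem \ref{quot} and Proposition \ref{closed}.

In the perverse case we use Proposition \ref{perverse}. It does not cover $\bu=(0,\gamma,m)$ with $\gamma$ not effective. But then both Quot schemes are empty, so $\sZ_{\bk_r}=0$ by Theorem \ref{quot}. \qed

\subsection{Wall-crossing}
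Let $\epsilon_0=1/d_0$ be a wall, and let $\epsilon_-<\epsilon_0<\epsilon_+$ be close to it. The degree $\deg(\beta)$ is taken as in \cite[Section 3.3]{NK3}. Theorem \ref{main} follows by summing the next statement over all walls.

\begin{theorem}
Assume $2g-2+N+\epsilon_0\deg(\beta)>0$. The difference $\langle\Gamma\rangle^{\epsilon_-}_{g,N,\beta}-\langle\Gamma\rangle^{\epsilon_+}_{g,N,\beta}$ equals the right side of Theorem \ref{main} if $\deg(\beta)=d_0$, and vanishes otherwise.
\end{theorem}

\textit{Proof.} We recall the localisation of the reduced class of the master space from \cite[Section 6]{YZ}, \cite[Section 7]{N} and the proof of \cite[Theorem 3.7]{NK3}. The master space is proper and has three kinds of $\BC^*$-fixed components. The first is $Q^{\epsilon_-}_{g,N}(M,\beta)$. The second maps to $Q^{\epsilon_+}_{g,N}(M,\beta)$ with virtual degree one. Their normal bundles are lines of weights $z$ and $-z$.

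The components of the third kind are indexed by splittings $\beta=\beta'+\beta_1+\dots+\beta_m$ with $\deg(\beta_i)=d_0$. Every non-zero summand gives an independent cosection. So their reduced classes vanish, unless $\beta'=0$ and $m=1$, which requires $\deg(\beta)=d_0$. The remaining component is $\Mbar_{g,N+1}\times V_\beta^{\BC^*}$. It parametrises a constant map from a stable curve, with a rational tail attached at the last marking. Its localised class is
\begin{equation}\label{middle}
\frac{\tilde z}{-z}\cdot e(\mathbb{E}^\vee\otimes T_M)\cap\Big([\Mbar_{g,N+1}]\times[V_\beta]^\red\big|_{z=\tilde z}\Big),\qquad\tilde z=z-\psi_{N+1}.
\end{equation}
Here $\mathbb{E}$ is the Hodge bundle, and $\tilde z$ is the equivariant Chern class of the tangent line of the tail at its base point.

The torus acts only on the calibration, so the universal quasimap and the map $\mathrm{st}$ are invariant. Hence $\tau(\alpha,\delta)$ is defined as an equivariant class on the master space. Integration along the fibres commutes with base change, so this class restricts to the usual one on the first two components.

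On the last component, we integrate over the two parts of the curve separately. The quasimap is constant on the stable part, which contributes $\bar\delta\cdot\alpha(\CF)$. The tail is contracted by $\mathrm{st}$ to the last marking. By localisation along the tail, it contributes
\[\delta\cdot\frac{\alpha(\BF|_0)|_{z=\tilde z}-\alpha(\CF)}{\tilde z}.\]
So $\tau(\alpha,\delta)$ restricts to $\widehat\tau(\alpha,\delta)$, evaluated on $\BF|_0$ at $z=\tilde z$.

The integral of $\Gamma$ over the master space is polynomial in $z$, so its residue vanishes. The first two components contribute $\langle\Gamma\rangle^{\epsilon_-}-\langle\Gamma\rangle^{\epsilon_+}$ to the residue. For (\ref{middle}), we use that $\Res_{z=0}\tilde z^j/z$ equals $(-\psi_{N+1})^j$ for $j\geq0$, and vanishes for $j<0$. Finally, the Chern roots of $T_M$ come in opposite pairs, so Mumford's relation gives $e(\mathbb{E}^\vee\otimes T_M)=c_{2n}(M)^g$. \qed

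\section{Applications}\label{apps}

\subsection{Wall-crossing constants}
Taking $\alpha=1$ and the component in $H^0(M)$, we make (\ref{old}) explicit. In rank one, this recovers \cite[Theorems 1.1 and 1.2]{Ob}.

\begin{corollary}\label{mu}
For all $\bv$ as above and all positive $\beta$,
\[\mu^\bv_\beta=-(-1)^{\langle\beta,\bv\rangle}\sum_{r\mid\beta}\frac1r\left[\frac{G^n}{\Theta^2\Delta}\right]_{q^{\bk_r^2/2}\,p^{-\langle\bk_r,\bv\rangle}}.\]
\end{corollary}

By Theorem \ref{quot} for $B$ a point, the coefficient attached to $\bk$ in this sum is the virtual Euler number of $\Quot_\bk$, for any stable sheaf of positive rank. This proves \cite[Theorem 1.6]{Ob} unconditionally.

\begin{remark}
Here are two checks for $M=S$. If $\bk=(1,0,-1)$, the coefficient is $25$, and the Quot scheme is the blow-up of $S$ at a point. If $\beta=-(0,\gamma,0)$, Theorem \ref{vertex} shows that the coefficient of $z^{-2}$ in the $I$-function is $\gamma\sum_{r\mid\gamma}r^{-3}[1/\Delta]_{q^{\gamma^2/2r^2}}$. This is $\gamma$ times the Yau--Zaslow number with its multiple covers.
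\end{remark}

\subsection{Higher-rank DT invariants}
In \cite[Section 4.3]{NK3}, higher rank is compared with rank one for relative insertions on $S\times\p^1$, and for one divisor insertion when $C$ is elliptic. We can now treat all insertions and all $(g,N)$ with $2g-2+N\geq0$.

Let $n\geq2$, and let $\beta$ be positive of divisibility $d$. Let $\bu$ be the lift of $-\beta/d$ with $0\leq\rk(\bu)<\rk(\bv)$. On an elliptic $K3$ surface $S'$ as in the proof of Proposition \ref{perverse}, choose $\bv'=(1,0,1-n)$ and $\bu'=(0,\sigma+hf,b)$ with the same pairings as $\bv$ and $\bu$. The class $\beta'=-d\bu'$ is positive for $H'=\sigma+\nu f$, $\nu\gg0$.

Both pairs span primitive sublattices, so an integral isometry $\varphi$ sends $(\bv,\bu)$ to $(\bv',\bu')$ \cite[Theorem I.2.9]{BHPV}. We compose it, if necessary, with the reflection in a vector of square $2$ orthogonal to $\bv$ and $\bu$, so that $\varphi_M$ is a parallel transport operator \cite{Ma}. Let $\varphi\Gamma$ be obtained from $\Gamma$ by applying $\varphi_M$ to the classes $\gamma_i$, and $\varphi$ to the descendents $\alpha_j$.

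\begin{corollary}\label{rank}
Assume that $d\cdot\rk(\bu)<\rk(\bv)$, which holds for primitive $\beta$, or that $g\geq2$. Then
\[\langle\Gamma\rangle^{M(\bv),0^+}_{g,N,\beta}=\langle\varphi\Gamma\rangle^{S'^{[n]},0^+}_{g,N,\beta'}.\]
In general, the difference of the two sides is the right side of Theorem \ref{main}, with $\sZ_{\bk_r}$ replaced by $\sZ_{\bk_r}-\sZ_{\bv-(d/r)\bu}$ in the formula for $\sV_\beta$.
\end{corollary}

\textit{Proof.} The operator $\varphi_M$ sends $\beta$ to $\beta'$, and both classes are positive on an ample class. By the global Torelli theorem and deformation invariance, it identifies the reduced GW invariants, see \cite{ObNL} and \cite[Section 4.3]{NK3}. This includes the insertions $\tau(\alpha,\delta)$, since for $\epsilon=\infty$ they depend on $\alpha$ only through $\alpha(\CF)\in H^*(M)$.

We now apply Theorem \ref{main} on both sides. On descendents of weight zero, $\sZ_\bk$ does not change if $\CF$ is twisted, by Proposition \ref{closed}. So Theorem \ref{markman} identifies it with $\sZ_{\varphi\bk}$. In rank one we have $\bk'_r=\varphi(\bv-(d/r)\bu)$, which proves the last claim. If $d\rk(\bu)<\rk(\bv)$, then $\bk_r=\bv-(d/r)\bu$. If $g\geq2$, then $c_{2n}(M)^g=0$. \qed

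\begin{remark}
The correction is in general non-zero. Moving the contour in $p$ across the double pole at $p=1$ gives
\[\sZ_{\bk+\bv}(1)_0-\sZ_\bk(1)_0=\langle\bk,\bv\rangle\,[1/\Delta]_{q^{\bk^2/2}}.\]
Let $\mathrm{Pic}(S)=\BZ H$, $\bv=(2,H,a)$ with $a$ odd, $\bu=(1,H,b)$ and $d=2$. Then
\[\mu^{\bv}_\beta-\mu^{\bv'}_{\beta'}=(H^2+2a-4b)\,[1/\Delta]_{q^{H^2/2}},\]
which vanishes for at most one value of $b$.
\end{remark}

\subsection{DT/PT correspondence}
For $M=S^{[n]}$, the standard and the perverse $0^+$-stable quasimaps are ideal sheaves and stable pairs on $S\times C$, respectively. We mark the invariants of the latter by $\sharp$.

\begin{corollary}
Let $\beta=-(0,\gamma,m)$ be positive with $\gamma\neq0$, and let $2g-2+N\geq0$. For all insertions $\Gamma$,
\[\langle\Gamma\rangle^{0^+}_{g,N,\beta}=\langle\Gamma\rangle^{\sharp,0^+}_{g,N,\beta}.\]
If $g\geq2$ and $n\geq1$, this also holds for $\gamma=0$.
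\end{corollary}

\textit{Proof.} The two theories coincide for $\epsilon=\infty$. If $\gamma\neq0$, their Vertex functions agree by Theorem \ref{vertex}. If $g\geq2$ and $n\geq1$, both wall-crossing terms vanish. In either case, the claim follows from Theorem \ref{main}. \qed

\end{document}
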